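\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{{\Diamond}}
\newcommand{\less}{{\smallsetminus}}
\newcommand{\MS}{{\medskip}}
\newcommand{\NI}{{\noindent}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ov}{\overline}
\newcommand{\p}{{\partial}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Si}{{\Sigma}}
\newcommand{\se}{{\stackrel{s}\hookrightarrow}}
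\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The stabilized obstruction for $E(1,3m-1)$]
{A short proof of the stabilized embedding obstruction for the ellipsoids $E(1,3m-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stabilized symplectic embeddings, ellipsoids, local tangency constraints,
meromorphic differentials}
\subjclass[2020]{53D05, 53D45, 57R17}

\begin{abstract}
We give a short proof of McDuff's sharp obstruction to stabilized symplectic embeddings of the
ellipsoid $E(1,3m-1)$ into a ball. As in Gromov's nonsqueezing theorem, the obstruction comes from
closed holomorphic spheres and an area estimate. The spheres are built from an equilateral triangle,
and a Vandermonde determinant shows that they are regular. The proof needs no punctured curves, no
gluing theorem and no results special to dimension four.
\end{abstract}

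\maketitle

\section{Preliminaries}

When two four-dimensional domains are multiplied by $\R^{2k}$, some of the obstructions to embedding
one in the other are lost and others survive. This note is about one family that survives. Give
$\C^n=\R^{2n}$ its standard symplectic form $\om_0$, and put
$$
E(a_1,\dots,a_n)=\Bigl\{z\in\C^n \ \Big|\ \sum_j \frac{\pi|z_j|^2}{a_j}\le 1\Bigr\},
\qquad B^4(\mu)=E(\mu,\mu).
$$
With $\se$ denoting the existence of a symplectic embedding, the function to be computed is
$$
c_k(x)=\inf\bigl\{\mu \ \big|\ E(1,x)\times\R^{2k}\;\se\;B^4(\mu)\times\R^{2k}\bigr\},
\qquad x\ge1 .
$$
McDuff--Schlenk \cite{MSch} determined $c_0$. For $k\ge1$ the following is known, where $\tau$ is the
golden ratio.
\begin{itemize}
\item Cristofaro-Gardiner--Hind \cite{CGH} proved that $c_k=c_0$ on $[1,\tau^4]$.
\item Hind's folding construction \cite[Thm.~1.3]{Hi}, extended to the unbounded domain by means of
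Pelayo--V\~u Ng\d{o}c \cite{PV} (see \cite[\S1]{CGH}), gives
\begin{equation}\label{eq:fold}
c_k(x)\le \frac{3x}{x+1}\qquad\mbox{for all } x\ge1,\ k\ge1 .
\end{equation}
\item McDuff--Siegel \cite{MS4} used scattering diagrams to show that \eqref{eq:fold} is an equality
for all $x\ge\tau^4$.
\end{itemize}
We give a new proof of the main theorem of \cite{Mc}, which preceded the last of these results.

\begin{theorem}[McDuff]\label{thm:1}
For all integers $m\ge1$ and $k\ge1$ we have $c_k(3m-1)=\frac{3m-1}{m}$.
\end{theorem}

As in \cite{Mc}, the upper bound is \eqref{eq:fold}, and the issue is the lower bound.\footnote{The
equality is also stated in \cite{Hi}, on the basis of an existence result in \cite{HK}; see the
correction to \cite{HK}.} McDuff obtains it from punctured curves, which she constructs by induction
on $m$ using Hutchings--Taubes obstruction bundle gluing and then carries to higher dimensions by the
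stabilization theorem of \cite{HK,CGH,CGHM}. Siegel \cite{S1} showed that the bound can instead be
derived from curves with a local tangency constraint. The shortest proofs we know of follow this idea
\cite{MS1,MS2,MS3}; see \cite{S2} for a survey. They show by automatic transversality in dimension
four that a count of closed curves in $\C P^2$ is positive, pass to punctured curves and the
compactness theorem of symplectic field theory, and prove that the resulting obstruction stabilizes.

We also use a tangency constraint, but none of these three steps. The main point, which appears to be
new, is to take the local divisor to be the zero set of the logarithmic function \eqref{eq:f}. The
standard complex structure then needs no perturbation, and its curves can be described by hand
(Lemma~\ref{le:model}). We deform them through closed spheres, working in dimension $4+2k$ throughout,
and read off the obstruction from Stokes' theorem. The only outside results on pseudoholomorphic
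curves that we need are the basic ones on closed spheres in \cite[Chs.~2--5]{MSal}.

The other ideas have earlier sources, although we include their proofs. The overall plan is Gromov's
\cite{Gr}. Tangency constraints, their transversality, and their behaviour at constant bubbles are due
to Cieliebak--Mohnke \cite{CM1,CM2}, and the dimension count that excludes bubbling is a case of one
in \cite[\S2.2]{MS1}. Lemma~\ref{le:area} is a weighted form of Lelong's inequality (cf.\ \cite{De});
it takes the place of the correspondence in \cite{MS3} between tangencies and ends on an ellipsoid.
The flat surface in Lemma~\ref{le:model} is an instance of a construction of Gendron--Tahar
\cite[\S3.1]{GT}.
\MS

\NI {\bf Curves with a tangency constraint}

Let $n=k+2$ and $M=\C P^2(\mu)\times T^{2k}$. Here lines in $\C P^2(\mu)$ have area $\mu$, and
$T^{2k}$ is the quotient of $\C^k$ by a lattice. We write $\om$ and $J_0$ for the product symplectic
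and complex structures. A sphere in $M$ whose projection to $\C P^2$ has degree $d$ has area $d\mu$
and Chern number $3d$.

Let $\la_j=e^{2\pi ij/3}$ for $j=0,1,2$. These numbers have sum zero, and any two of them are linearly
independent over $\R$. The first property implies that
\begin{equation}\label{eq:f}
f=\la_0\log X_0+\la_1\log X_1+\la_2\log X_2
\end{equation}
defines a holomorphic function near the point $p=([1:1:1],0)\in M$, where $X_0,X_1,X_2$ are
homogeneous coordinates and $\log 1=0$. Since $f(p)=0$ and $df(p)\neq0$, we may fix a holomorphic
chart $\chi$ centered at $p$ whose first component is a constant multiple of $f$ and whose derivative
at $p$ is symplectic.

\begin{defn}\rm
Let $\Jj$ be the set of $\om$-tame almost complex structures on $M$ that equal $J_0$ near $p$. For
$J\in\Jj$, a {\it $J$-curve} is a nonconstant $J$-holomorphic map $u:S^2=\C\cup\{\infty\}\to M$ with
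$u(0)=p$. Its {\it order} $\ord u\in\{1,2,\dots,\infty\}$ is the order of vanishing at $0$ of the
holomorphic function $f\circ u$. Its degree $\deg u$ is positive because $J$ is tame.
\end{defn}

The next result is proved in \S2.

\begin{prop}\label{prop:main}
For every $J\in\Jj$ and $m\ge1$ there is a $J$-curve $u$ with
$$
\deg u\le m\qquad\mbox{and}\qquad \ord u\ge\frac{3m-1}{m}\,\deg u .
$$
\end{prop}

To apply it, we show that a curve of high order has large area. Let $a_1=1$ and $a_2=\dots=a_n=x$, and
put $H(z)=\sum_j\pi|z_j|^2/a_j$, so that $E:=\{H\le1\}$ is the ellipsoid $E(1,x,\dots,x)$.

\begin{lemma}\label{le:area}
Let $S$ be a compact Riemann surface with boundary, and let $v:S\to\C^n$ be a holomorphic map with
finitely many zeros such that $H\circ v=h>0$ on $\p S$. If $v_1$ vanishes to order $\ell\le\infty$ at
some zero of $v$, then
$$
\int_S v^*\om_0\ge h\min(\ell,x).
$$
\end{lemma}

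\begin{proof}
Let $\Pi:\C^n\less\{0\}\to\{H=h\}$ be the projection along the flow $z_j\mapsto e^{s/a_j}z_j$. In polar
coordinates $\om_0$ has the primitive $\be=\frac12\sum|z_j|^2d\theta_j$. Since $\Pi$ preserves the
angles $\theta_j$,
$$
\al:=\Pi^*\be=\frac1{2\pi}\sum_j y_j\,d\theta_j,\qquad\mbox{where }\ y_j\ge0
\ \mbox{ and }\ \sum_j \frac{y_j}{a_j}=h .
$$
We claim that $d\al=\Pi^*\om_0$ is nonnegative on complex lines. The flow is holomorphic and preserves
$\al$, so it suffices to check this at a point of $\{H=h\}$. The generator $Z$ of the flow is a
multiple of $\nabla H$. Hence $d\Pi$ kills $Z$, and fixes both $iZ$ and the Hermitian complement
$Z^\perp$. It follows that $d\al(\xi,i\xi)=|\xi'|^2$, where $\xi'$ is the component of $\xi$ in
$Z^\perp$. This proves the claim.

Now remove a coordinate disc of radius $\de$ around each zero of $v$, and let $C$ range over the
boundaries of these discs. By Stokes' theorem and the claim,
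$$
\int_Sv^*\om_0=\int_{\p S}v^*\be=\int_{\p S}v^*\al\ \ge\ \sum_C\int_Cv^*\al .
$$
Suppose that $v_j$ vanishes to order $\ell_j\ge1$ at the center of $C$. (We omit any $j$ for which
$v_j$ vanishes identically there, since then $y_j\circ v=0$.) On $C$ we have
$v^*d\theta_j=(\ell_j+O(\de))\,d\theta$, and $\sum_j y_j\ell_j\ge h\min_j a_j\ell_j$. Therefore
$\int_Cv^*\al\ge h\min(\ell_1,x)-O(\de)$. Let $\de\to0$.
\end{proof}

\begin{cor}\label{cor:1}
We have $c_k(3m-1)\ge\frac{3m-1}m$.
\end{cor}

\begin{proof}
Put $x=3m-1$. Suppose that $E(1,x)\times\R^{2k}\,\se\,B^4(\mu')\times\R^{2k}$, and let $\mu>\mu'$. The
compact set $E$ lies in $E(1,x)\times\R^{2k}$, and $B^4(\mu')\,\se\,\C P^2(\mu)$. So if the torus is
large enough we obtain a symplectic embedding $\phi:E\to M$. The symplectomorphisms of a connected
manifold act transitively on its symplectic frames, so we may assume that $\phi(0)=p$ and
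$\chi\circ\phi(z)=z+O(|z|^2)$.

Fix $\eps\in(0,1)$. Cutting off the term $O(|z|^2)$ in a ball of radius $\de$ changes $\phi$ by
$O(\de)$ in the $C^1$ norm. For small $\de$ this gives a smooth embedding $\psi:E\to M$ that equals
$\chi^{-1}$ near $0$ and satisfies
$$
\psi^*\om(\xi,i\xi)\ge(1-\eps)\,\om_0(\xi,i\xi)\qquad\mbox{for all tangent vectors }\xi .
$$
Thus $\psi_*i$ is tame and equals $J_0$ near $p$. The tame complex structures on a symplectic vector
space form a contractible set, so $\psi_*i$ extends to some $J\in\Jj$.

Let $u$ be the $J$-curve given by Proposition~\ref{prop:main}, and let $d\le m$ be its degree. Choose a
regular value $h\in(1-\eps,1)$ of $H\circ\psi^{-1}\circ u$, and apply Lemma~\ref{le:area} to
$v=\psi^{-1}\circ u$ on $S=u^{-1}(\psi\{H\le h\})$. This map has finitely many zeros because $u$ is
nonconstant, and $v_1$ vanishes to order $\ord u$ at $0$. Both $\ord u$ and $x$ are at least $dx/m$, so
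$$
d\mu\ \ge\ \int_Su^*\om\ \ge\ (1-\eps)^2\min(\ord u,x)\ \ge\ (1-\eps)^2\,\frac{dx}m .
$$
Letting $\eps\to0$ and $\mu\to\mu'$ gives $\mu'\ge x/m$.
\end{proof}

\section{Constructing curves}

We will find the curves of Proposition~\ref{prop:main} explicitly for $J_0$, and then follow them along
a path from $J_0$ to $J$.
\MS

\NI {\bf Transversality}

Let $u$ be a $J$-curve of degree $d$ with $\ord u\ge\ell\ge2$, and let $D_u$ be its linearized
Cauchy--Riemann operator, acting on sections $\xi$ of $u^*TM$ of class $W^{\ell+1,2}$. We write $w$ for
the coordinate on $S^2$. Near $w=0$ the chart $\chi$ identifies $\xi$ with a function
$(\xi_1,\dots,\xi_n)$ and $D_u$ with $\ov\p$. Linearizing the Cauchy--Riemann equation together with
the conditions $u(0)=p$ and $\ord u\ge\ell$ gives the operator
$$
L_u\xi=(D_u\xi,\ev\xi),\qquad
\ev\xi=\bigl(\xi(0),\,\p_w\xi_1(0),\dots,\p_w^{\ell-1}\xi_1(0)\bigr)\in\C^{n+\ell-1}.
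$$
Since $D_u$ has real index $2n+6d$, the index of $L_u$ is $2(3d+1-\ell)$. We call $u$
{\it $\ell$-regular} if $L_u$ is onto.

Let $G$ be the group of M\"obius transformations that fix $0$. It is connected, has real dimension $4$,
and acts freely and properly on simple (i.e.\ not multiply covered) curves. Given a path $J_t$,
$0\le t\le1$, in $\Jj$, put
$$
\Mm(d,\ell)=\bigl\{(t,u)\ \big|\ u\mbox{ is a simple $J_t$-curve},\ \deg u=d,\ \ord u\ge\ell\bigr\}/G .
$$

\begin{lemma}\label{le:trans}
Fix $J_1\in\Jj$ and finitely many pairs $(d,\ell)$. Assume for each pair that all simple $J_0$-curves
and $J_1$-curves of degree $d$ and order $\ge\ell$ are $\ell$-regular. Then there is a smooth path $J_t$
from $J_0$ to $J_1$, equal to $J_0$ on a fixed ball $U$ about $p$, for which each $\Mm(d,\ell)$ is an
oriented manifold of dimension $2(3d-1-\ell)+1$ whose boundary is the part over $t=0,1$. When
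$\ell=3d-1$, the boundary points over $t=0$ all have the same sign.
\end{lemma}

\begin{proof}
Choose a small closed ball $U$ in the chart $\chi$ on which $J_1=J_0$, and a path of tame structures
from $J_0$ to $J_1$ that is constant on $U$. We perturb the path for $0<t<1$ and outside $U$. By the
Sard--Smale theorem, applied as in \cite[\S3.2]{MSal}, it suffices to show that for each simple
$J_t$-curve $u$ the operator
$$
(\xi,Y)\mapsto\bigl(D_u\xi+\tfrac12Y(u)\circ du\circ i,\ \ev\xi\bigr)
$$
is onto, where $Y$ ranges over variations of $J_t$ supported outside $U$. The image is closed, since
$L_u$ is Fredholm. Suppose that it is annihilated by $(\eta,c)$, where $\eta$ is a distribution and $c$
is a linear functional on $\C^{n+\ell-1}$.

Taking $Y=0$, we see that $D_u^*\eta=0$ on $S^2\less\{0\}$, so that $\eta$ is smooth there. The curve
$u$ leaves $U$, because $\om$ is exact on $U$, and its injective points are open and dense. Taking
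$\xi=0$ and $Y$ supported near the image of an injective point in $u^{-1}(M\less U)$, we find that
$\eta$ vanishes on a nonempty open set. By unique continuation, $\eta$ is supported at $0$. Next take
$\xi$ to be holomorphic near $0$. Then $\eta$ annihilates $D_u\xi$ while $\ev\xi$ is arbitrary, and so
$c=0$. Hence $D_u^*\eta=0$ on all of $S^2$. Thus $\eta$ is smooth, and therefore zero.

The orientation is the usual one \cite[\S3.2]{MSal}. The map $\ev$ is complex linear, and the
determinant line of $L_u$ is oriented by the straight homotopy from $D_u$ to its complex linear part.
At $t=0$ the operator $L_u$ is itself complex linear, because $J_0$ is integrable. If also
$\ell=3d-1$, its kernel is the tangent space to the $G$-orbit with the complex orientation. So these
points all have the same sign.
\end{proof}

\NI {\bf Curves from a triangle}

The following lemma is the reason for choosing the function \eqref{eq:f}.

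\begin{lemma}\label{le:model}
Let $d\ge1$.
\begin{itemize}
\item[(i)] Every $J_0$-curve of degree $d$ has order at most $3d-1$.
\item[(ii)] Those of order $3d-1$ are $(3d-1)$-regular.
\item[(iii)] There is a $J_0$-curve of degree $d$ and order $3d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
A $J_0$-curve is constant in the torus factor. So the $J_0$-curves of degree $d$ are the maps
\begin{equation}\label{eq:u}
u=\bigl([P_0:P_1:P_2],0\bigr),\qquad P_j(w)=\prod_{q=1}^d(1-b_{jq}w),
\end{equation}
where no complex number occurs in all three of the lists $(b_{j1},\dots,b_{jd})$, $j=0,1,2$. Expanding
the logarithms gives
\begin{equation}\label{eq:sums}
f\circ u=-\sum_{s\ge1}\frac{\si_s}{s}\,w^s,\qquad\mbox{where }\ \si_s=\sum_{j,q}\la_j\,b_{jq}^{\,s}.
\end{equation}
Note also that $\si_0=d\sum\la_j=0$.
\MS

\NI (i) Let $b_1,\dots,b_N$ be the distinct numbers among the $b_{jq}$, so that $N\le3d$. Then
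$\si_s=\sum_\nu\rho_\nu b_\nu^s$, where each $\rho_\nu$ is a nontrivial combination, with nonnegative
integer coefficients, of at most two of the $\la_j$. In particular $\rho_\nu\neq0$. The Vandermonde
matrix $(b_\nu^s)_{0\le s<N}$ is invertible, so $\si_0,\dots,\si_{N-1}$ cannot all vanish. Hence
$\ord u\le N-1\le3d-1$. Moreover, if $\ord u=3d-1$ then the $3d$ numbers $b_{jq}$ are distinct.
\MS

\NI (ii) Since $M$ is a homogeneous complex manifold, $u^*TM$ is generated by its holomorphic sections,
and so is a sum of line bundles of nonnegative degree. Therefore $\xi\mapsto(D_u\xi,\xi(0))$ is onto.
It remains to see that holomorphic sections with $\xi(0)=0$ give all values of the other $3d-2$
components of $\ev\xi$. We obtain such sections by varying the $b_{jq}$. By \eqref{eq:sums}, the
derivative with respect to $b_{jq}$ of the coefficient of $w^s$ in $f\circ u$ is
$-\la_jb_{jq}^{\,s-1}$. As the $b_{jq}$ are distinct, the matrix of these derivatives for
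$1\le s\le3d-2$ has rank $3d-2$, again by Vandermonde.
\MS

\NI (iii) Take the equilateral triangle in the complex $\zeta$-plane whose sides, traversed
counterclockwise, are the vectors $d\cdot\la_0$, $d\cdot\la_1$, $d\cdot\la_2$. Divide its boundary into
$3d$ edges of length one. To each edge attach a half-infinite strip, perpendicular to the edge and
pointing outwards. Then identify the two unbounded sides of each strip by a translation, so that the
strip becomes a cylinder.

This identifies the two ends of every edge, and so the $3d$ division points become a single cone point
$o$. The subdivided triangle is a $3d$-gon and contributes $(3d-2)\pi$ to the angle at $o$, while each
strip contributes $\pi$. The total angle is therefore $2\pi(3d-1)$.

Add a point at the end of each cylinder. The result is a compact connected Riemann surface on which
$\vartheta=-2\pi i\,d\zeta$ is a meromorphic $1$-form. Its only zero is $o$, which has order $3d-2$.
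Its poles are the $3d$ added points. They are simple, and for each $j$ exactly $d$ of them have residue
$\la_j$. Since the divisor of $\vartheta$ has degree $-2$, the surface has genus zero.

Identify the surface with $S^2$ in such a way that $o=0$ and $\infty$ is not a pole. Write the poles of
residue $\la_j$ as $1/b_{j1},\dots,1/b_{jd}$, and define $u$ by \eqref{eq:u}. The forms $\vartheta$ and
$\sum\la_j\,dP_j/P_j$ have the same simple poles and residues, and hence are equal. Thus
$d(f\circ u)=\vartheta$ vanishes to order $3d-2$ at $0$, which means that $\ord u=3d-1$.
\end{proof}

\NI {\bf The deformation}

We use Gromov's compactness theorem \cite[Ch.~5]{MSal} in the following form. If $t_\nu\to t$ and the
$u_\nu$ are $J_{t_\nu}$-curves of degree $m$, then a subsequence converges to a stable
$J_t$-holomorphic map $v:\Si\to M$ of total degree $m$, where $\Si$ is a tree of spheres with one marked
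point. In particular there are maps $\pi_\nu:S^2\to\Si$, which send $0$ to the marked point, collapse
one circle to each node and are orientation preserving homeomorphisms elsewhere, such that the distance
between $u_\nu$ and $v\circ\pi_\nu$ tends uniformly to zero. If $\Si$ is a single sphere, then
$u_\nu\to v$ smoothly after reparametrization by $G$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that the statement fails for $J_1\in\Jj$ and $m$. Then there is no $J_1$-curve of degree $d$
and order $\ge\ell$ when $(d,\ell)$ is one of the pairs
$$
(1,3),\ (2,6),\ \dots,\ (m,3m),\ \ (m,3m-1).
$$
By Lemma~\ref{le:model}~(i),~(ii), we may apply Lemma~\ref{le:trans} to these pairs. For the resulting
path, the spaces $\Mm(d,3d)$ with $d\le m$ have dimension $-1$ and so are empty, while
$\Mm:=\Mm(m,3m-1)$ is an oriented $1$-manifold.

Every $J_t$-curve $u$ is a $\ka$-fold cover of a simple $J_t$-curve $u'$ for some $\ka\ge1$
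\cite[\S2.5]{MSal}. If $\deg u\le m$, it follows that
\begin{equation}\label{eq:bound}
\ord u\ \le\ \ka\ord u'\ \le\ \ka(3\deg u'-1)\ =\ 3\deg u-\ka .
\end{equation}
In particular, curves of degree $m$ and order $\ge3m-1$ are simple. So by Lemma~\ref{le:model}~(iii),
$\Mm$ has boundary points over $t=0$. They all have the same sign, and there are none over $t=1$. This
is impossible for a compact oriented $1$-manifold. Hence it suffices to prove that $\Mm$ is compact.

Let $(t_\nu,u_\nu)$ be a sequence in $\Mm$ with Gromov limit $v:\Si\to M$, and let $K$ be the connected
component of $v^{-1}(p)$ that contains the marked point. Thus $K$ is a point or a tree of constant
spheres. Let $v_1,\dots,v_r$, where $r\ge1$, be the nonconstant components of $v$ that meet $K$. Since
$\Si$ is a tree, each meets $K$ in just one point. Taking this point as origin makes $v_j$ a
$J_t$-curve, whose order is finite by \eqref{eq:bound}.

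Choose a small closed disc about the origin in the domain of each $v_j$, which is mapped into the
interior of $U$ and contains no other node and no other zero of $f\circ v_j$. Let $V$ be the union of
$K$ with these discs. For large $\nu$, the set $\pi_\nu^{-1}(V)$ is a planar domain that contains $0$
and is mapped by $u_\nu$ into $U$. So $f\circ u_\nu$ is holomorphic on it, and has winding number
$\ord v_j$ along its $j$th boundary circle. The argument principle and \eqref{eq:bound} now give
$$
3m-1\ \le\ \ord u_\nu\ \le\ \sum_{j=1}^r\ord v_j\ \le\ \sum_{j=1}^r(3\deg v_j-1)\ \le\ 3m-r .
$$
Therefore $r=1$, and $v_1$ has degree $m$ and order $3m-1$. In particular $v_1$ is simple, and it is
the only nonconstant component. If $\Si$ had more than one sphere, some leaf of the tree would be
constant and carry at most two special points, contrary to stability. Thus $(t_\nu,u_\nu)$ converges to
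$(t,v_1)$ in $\Mm$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Corollary~\ref{cor:1} gives the lower bound, and \eqref{eq:fold} with $x=3m-1$ gives the matching upper
bound.
\end{proof}

\begin{rmk}\rm
The proof never requires the number of $J_0$-curves of degree $m$ and order $3m-1$, but this number
provides a check. The map $u\mapsto\sum\la_j\,dP_j/P_j$ identifies these curves with the differentials
on $S^2$ that have a single zero and $3m$ simple poles, $m$ of each residue $\la_j$. Differentials with
prescribed residues are counted by Chen--Prado \cite{CP}. Dividing their count by $(m!)^3$ to forget
the labelling of the poles gives $1,1,4,26$ for $m=1,2,3,4$. These agree with the local tangency
invariants of $\C P^2$ computed in \cite{MS1}.
\hfill$\er$
\end{rmk}

\end{document}
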